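# Quantum Mass Acquisition in Spinor Bose-Einstein Condensates beyond the Beliaev Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy gap of the quasi-Nambu-Goldstone modes in a nematic spin-2 condensate has been known to leading order in the gas parameter $na^3$. We show that, to leading order in the spin-dependent interactions, it is fixed at any value of $na^3$ by the pair distribution and the magnon mass of the spin-independent superfluid. For a dilute gas we derive the two-loop correction. It contains a universal logarithm, found for arbitrary coupling ratios, and a constant, found in closed form for the small ratios of $^{87}$Rb. Three-body scattering enters through a single parameter, to which the gap is very sensitive. We also obtain the lifetime of the modes and find that fluctuations increase their velocity, contrary to an earlier prediction.

*Introduction.* When a mean-field ground state is more degenerate than symmetry requires, it supports extra gapless excitations called quasi-Nambu-Goldstone (qNG) modes. Quantum fluctuations make them massive. The nematic phase of a spin-2 Bose-Einstein condensate (BEC) is a clean example: zero-point motion selects the uniaxial-nematic (UN) state [1,2], which has two qNG modes [3].

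Phuc, Kawaguchi, and Ueda [4] calculated their gap with the spinor Beliaev theory and expected higher orders to be negligible. In frustrated magnets, the analogous gap was later related to the curvature of the zero-point energy [5], and this relation has been extended to finite temperature [6,7]. We know of no calculation of the spinor gap beyond the order reached in Ref. [4]. For spinless bosons, the next order of the energy contains Wu's logarithm [8] and a three-body parameter [9,10].

In this Letter, we go beyond Ref. [4] in two ways. We sum the corrections due to the spin-independent interaction to all orders, and we calculate the gap of the dilute gas at two loops. The derivations, given in the Supplemental Material, use effective field theory and perturbation theory. The results are asymptotic expansions in the sense usual for the Bose gas, and we do not claim rigorous error bounds.

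*System.* We consider a uniform gas of spin-2 bosons of density $n$ at zero temperature and zero magnetic field. We neglect inelastic collisions and set $\hbar$ and the atomic mass to 1. The pair interaction is

$$V_0(\mathbf r)+V_1(\mathbf r)\,\mathbf f_1\cdot\mathbf f_2+V_2(\mathbf r)\,\mathcal P_0, \tag{1}$$

where $\mathcal P_0$ projects on the singlet. In a dilute gas the three terms become contact interactions with couplings $c_0=4\pi a$, $c_1>0$, and $c_2<0$. We define

$$\delta=\sqrt{\frac{na^3}{\pi}},\qquad r=\frac{c_1}{c_0},\qquad x=-\frac{c_2}{15c_1},$$

together with $b=c_1n$, $\kappa=-c_2n/5$, and $\mu=(c_0+c_2/5)n>0$. The ratio $x>0$ is fixed in all expansions.

The mean-field ground states are the rotations of $e=(\sin\eta/\sqrt2,0,\cos\eta,0,\sin\eta/\sqrt2)^{\rm T}$, and $\eta=0$ is the UN state. With $\epsilon_k=k^2/2$, the phonon energy is $E_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$. The four spin modes have energies $\sqrt{\epsilon_k(\epsilon_k+2\lambda_j)}$, where [1,2]

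$$\lambda_j=\kappa+4b\sin^2(\eta+2\pi j/3)\quad(j=1,2,3),\qquad \lambda_4=\kappa. \tag{2}$$

Their zero-point energy density is $U_1=(8/15\pi^2)\sum_j\lambda_j^{5/2}$. Its curvature in $\eta$ gives

$$\Delta_0^2=\frac{\kappa}{n}U_1''(0)=\frac{16\sqrt3}{5\pi^2}|c_2|(c_1n)^{5/2}\varphi(x), \tag{3}$$

with $\varphi(x)=(1-2x)\sqrt{1+x}+2x^{3/2}>0$. This is the leading term of Eq. (3) of Ref. [4]. The other term kept there is of relative order $r^{3/2}\delta$.

*Emergent energy gap.* Our first result does not require a dilute gas. Assume that with $V_1=V_2=0$ the system is a uniform compressible superfluid whose only soft modes are the phonon and the magnons. Let $g^{(2)}(\mathbf r)$ be its pair distribution function and $k^2/2M^*$ its magnon dispersion. Multiply $V_1$ and $V_2$ by a small number $\zeta$, and define

$$c_i^*=\zeta\int d\mathbf r\,V_i(\mathbf r)g^{(2)}(\mathbf r),\qquad x^*=-\frac{c_2^*}{15c_1^*}.$$

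If $c_1^*>0>c_2^*$, then

$$\boxed{\;\Delta^2=\frac{16\sqrt3}{5\pi^2}\,M^{*3/2}\,|c_2^*|\,(c_1^*n)^{5/2}\,\varphi(x^*)\,\big[1+O(\zeta^{1/2})\big].\;} \tag{4}$$

Equation (4) holds to all orders in $V_0$. It rests on a selection rule: fluctuations of short wavelength, however strong, cannot distinguish the nematic states before order $\zeta^3$. The long-wavelength spin modes do so at order $\zeta^{5/2}$, and they interact weakly.

Our second result is the next order of the dilute expansion. As $\delta\to0$ at fixed scattering parameters,

$$\boxed{\begin{aligned}\frac{\Delta^2}{\Delta_0^2}=1+\delta\bigg\{&\frac{384}{5}+\frac{9\sqrt3\,\pi\sqrt r}{4\varphi(x)}\Big[B(r)\ln(4\pi na^3)+K\Big]\\&+\frac{\sqrt3\,D_\eta}{512\,\varphi(x)\,r^{5/2}a^4}+R(r,x)\bigg\}+o(\delta).\end{aligned}} \tag{5}$$

The coefficients are

$$B(r)=2\pi-\sqrt3-\Big(\frac{2\pi}{3}+\frac{\sqrt3}{2}\Big)r, \tag{6}$$

$$K=2\pi\ln2+\sqrt3\ln3-2C+\frac{29\pi}{3}-\frac{23\sqrt3}{2}-\sqrt3\,\pi^2\simeq-2.416, \tag{7}$$

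$$D_\eta=\frac{-22D_0+77D_3-63D_4+8D_6}{385}. \tag{8}$$

Here $C=\sum_{m\ge1}m^{-2}\sin(m\pi/3)\simeq1.01494$. The quantity $D_F$ is the three-body scattering hypervolume [10] in the channel of total spin $F$, defined in Eq. (S12). Such channel hypervolumes were introduced for spin 1 in Ref. [11], and Ref. [2] noted that a sixth-order Landau term splits the nematic states.

The logarithm and the three-body term in Eq. (5) are exact in $r$ and $x$. The remainder $R$ is independent of the density and is $O(r)$ as $r\to0$. We have not evaluated it.

For $^{87}$Rb we take the parameters of Ref. [4]: $a=100a_{\rm B}$, $r=0.01$, $c_2=-c_1$, and $n=4\times10^{14}\,{\rm cm}^{-3}$. Then $\delta=4.3\times10^{-3}$, and the first three terms in braces give

$$\Delta^2/\Delta_0^2\simeq1+0.33-0.20+1.6\,D_\eta/a^4. \tag{9}$$

The corrections are thus sizable even though the depletion is only about one percent. Moreover, the factor $r^{-5/2}$ makes a hypervolume difference of order $a^4$ as important as the entire leading term. For comparison, spinless hard spheres have $D\simeq1762a^4$ [10].

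We know of no determination of $D_\eta$ for $^{87}$Rb. Without it, a gap measured at one density does not determine $c_2$, as was proposed in Ref. [4]. The two contributions to $\Delta^2$ can in principle be separated, since they scale as $n^{5/2}$ and $n^3$.

*Propagation and decay of quasiparticles.* At low momenta the qNG dispersion is $\omega^2=\Delta^2+v_{\rm qNG}^2k^2$. In the regime of Eq. (4), $v_{\rm qNG}^2=|c_2^*|n/5M^*$. For a dilute gas with $r\ll1$ this becomes

$$v_{\rm qNG}\simeq\Big(1+\frac{448}{45}\delta\Big)\sqrt{\frac{|c_2|n}{5}}. \tag{10}$$

Reference [4] found the factor $1-4\delta$ instead. That calculation keeps only the part of the self-energy that is odd in frequency, and drops the terms linear in $c_2$. The omitted terms are of the same relative order, because $v_{\rm qNG}^2$ is itself proportional to $c_2$. Equation (10) parallels the result for binary mixtures, where the change of the spin susceptibility outweighs the superfluid drag [12].

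A massive qNG quasiparticle carries spin projection $\pm2$ and can decay into two gapless magnons. In a dilute gas, for any $r$, the leading decay rate at rest is given by

$$\frac{\Gamma}{\Delta}=16\,r^3na^3\,\frac{x^2(1+2x)^2}{(1+x)^{7/2}}\,\varphi(x). \tag{11}$$

For the parameters above, $\Gamma/\Delta\simeq4\times10^{-12}$. The mode is therefore a resonance, with a width far below the corrections in Eq. (5).

*Conclusion.* We have determined the qNG gap of a spin-2 BEC to all orders in the spin-independent interaction when the spin-dependent interactions are weak. For a dilute gas we have derived its two-loop correction, velocity, and width. The correction is substantial for $^{87}$Rb and makes the gap a sensitive probe of spin-dependent three-body scattering.

---

# Supplemental Material

We derive Eq. (4) from the low-energy effective theory. We then evaluate the two-loop energy and match it to three-body scattering, which gives Eq. (5). Finally we calculate the velocity and the decay rate. Throughout, $\int_k=\int d^3k/(2\pi)^3$ is dimensionally regularized as in Ref. [9], so that the $c_i$ are the physical couplings.

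## I. Effective theory of the spin modes

We use the real basis of traceless symmetric $3\times3$ tensors. In it $f_\alpha=iL_\alpha$ with $L_\alpha$ real and antisymmetric, and the nematic states are the real unit vectors $e\in\mathbb R^5$. The vectors $L_je$ are orthogonal, with $|L_je|^2=4\sin^2(\eta+2\pi j/3)$.

*Lagrangian.* The method is that of effective Lagrangians with weak explicit symmetry breaking [13]. At $\zeta=0$ the Hamiltonian is U(5) invariant. Its ground states are the spinless ground state times a symmetric spin state [14].

Let $\rho$ be the local density, $\theta$ the phase, and $z$ the unit spinor. U(5) and Galilean invariance fix the leading terms [15]:

$$\begin{aligned}\mathcal L={}&-\rho(\dot\theta-iz^\dagger\dot z)-\frac\rho2(\nabla\theta-iz^\dagger\nabla z)^2-\mathcal E(\rho)\\&-\frac{\rho}{2M^*}\big(|\nabla z|^2-|z^\dagger\nabla z|^2\big)-W(\rho,z).\end{aligned} \tag{S1}$$

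Here $\mathcal E$ is the exact spinless energy density. The potential $W=W_1+W_2+\cdots$ collects the short-wavelength contributions, with $W_m\propto\zeta^m$. First-order perturbation theory in the state with spin part $z^{\otimes N}$ gives exactly

$$W_1=\frac{\rho^2}{2}\Big[c_1^*|z^\dagger\mathbf fz|^2+\frac{c_2^*}{5}|z\cdot z|^2\Big].$$

*Selection rule.* On nematic states, $W_1$ and $W_2$ are constant, and $W_3$ is linear in $\sin^23\eta$.

To show this, note that $V_0$ and $V_2\mathcal P_0$ are O(5) invariant. The symmetry is broken only by the tensor $T_{abcd}=\sum_\alpha(L_\alpha)_{ab}(L_\alpha)_{cd}$ that multiplies $V_1$. A term with $m$ factors of $T$ is unchanged when $T$ and $e$ are rotated together. It is therefore a sum of contractions of these factors with Kronecker deltas and with $e$.

By antisymmetry, each $T$ can be contracted with at most two copies of $e$. The term is thus an even polynomial in $e$ of degree at most $2m$. It is also SO(3) invariant, and such polynomials are generated by ${\rm Tr}\,e^2=1$ and ${\rm Tr}\,e^3=\cos3\eta/\sqrt6$. The first even one that is not constant is $({\rm Tr}\,e^3)^2$, of degree six. This proves the rule.

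*Power counting.* The spin modes have $k\sim\zeta^{1/2}$ and $\omega\sim\zeta$. At these scales the phonon is stiff and the density varies only by $O(\zeta)$. Eliminating $\theta$ leaves the square of the transverse part of $z^\dagger\nabla z$, which is quartic in the fluctuations.

All remaining $z$-dependent terms of Eq. (S1) are of order $\zeta$. Operators with more derivatives or more factors of $\zeta$ are smaller by $O(\zeta)$. Each loop costs a factor $k^3/n\sim\zeta^{3/2}$, whatever the strength of $V_0$.

Write $z\simeq e+(u+iv)/\sqrt{2n}$ with real $u,v\perp e$. These fields do not mix with the phonon at quadratic order, because $W_1$ is stationary on the nematic manifold at every density. Their Lagrangian is

$$v\cdot\dot u-\frac{(\nabla u)^2+(\nabla v)^2}{4M^*}-v\cdot\hat\lambda v,\qquad \hat\lambda=\kappa+b\sum_\alpha(L_\alpha e)(L_\alpha e)^{\rm T},$$

where $\kappa$ and $b$ are now formed from $c_i^*$. The eigenvalues of $\hat\lambda$ are those in Eq. (2). Adding the zero-point energy and using the selection rule, we obtain

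$$U(e)={\rm const}+\frac{8M^{*3/2}}{15\pi^2}\sum_j\lambda_j^{5/2}+W_3(e)+O(\zeta^{7/2}). \tag{S2}$$

Time reversal excludes a potential term linear in $v$. At frequencies well below $\kappa$ we eliminate $v$ and find

$$\mathcal L=\frac n2\,\dot e\cdot\hat\lambda^{-1}\dot e-\frac{n}{2M^*}(\nabla e)^2-U(e). \tag{S3}$$

The kinetic coefficients have relative corrections $O(\zeta)$. Hence

$$\Delta^2=\frac\kappa nU''(0)\,[1+O(\zeta)]. \tag{S4}$$

At $\eta=0$, where $\lambda_1=\lambda_2=\kappa+3b$, differentiation gives

$$\partial_\eta^2\sum_j\lambda_j^{5/2}=10b\big(\lambda_1^{3/2}-3\kappa\lambda_1^{1/2}+2\kappa^{3/2}\big)=10b(3b)^{3/2}\varphi(\kappa/3b).$$

Equation (4) follows. Its correction of relative order $\zeta^{1/2}$ comes entirely from $W_3$.

*Dilute limit.* The Lee-Huang-Yang energy is $\mathcal E=\frac12c_0n^2(1+\frac{128}{15}\delta)$. The Hellmann-Feynman theorem, applied to the spinless potential $V_0+\zeta V_i$, gives

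$$\frac{c_i^*}{c_i}=\frac{2}{n^2}\frac{\partial\mathcal E}{\partial c_0}=1+\frac{64}{3}\delta.$$

Let $s=\epsilon_k/E_k$ and $h=\mu^{3/2}/\pi^2\simeq8n\delta$. The basic one-loop integrals are

$$\int_ks=\frac{8h}3,\qquad \int_k\frac1s=-\frac{4h}3,\qquad \int_k\frac1{1+s}=-\frac{8h}{15},\qquad \int_k1=\int_k\frac1{s^2}=0.$$

Virtual emission of a phonon gives the known magnon mass [16]:

$$M^*-1=\frac{4}{3n}\int_k\frac{\mu^2s\,\epsilon_k}{(E_k+\epsilon_k)^3}=\frac1{3n}\int_k\frac{(1-s)^2}{1+s}=\frac{64}{45}\delta.$$

The relative correction in Eq. (4) is then $(\frac72\cdot\frac{64}3+\frac32\cdot\frac{64}{45})\delta=\frac{384}5\delta$. This is the first term of Eq. (5).

*Arbitrary $r$.* In a dilute gas the loop parameter is $\delta$ for any $r$, and Eq. (S3) holds at leading order with $M^*=1$. The gap to relative order $\delta$ requires $U$ at two loops and the kinetic coefficient at one loop.

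The kinetic coefficient has no ultraviolet logarithm at one loop in three dimensions. Neither quantity has an infrared logarithm at this order. Indeed, every vertex among $e$ and $\theta$ carries at least two derivatives or a factor of $U$. The infrared part of the self-energy is therefore of order $\delta\,\Delta^4\ln\Delta$, which is a relative correction $\delta^2\ln\delta$.

By dimensional analysis, the coefficient of $\delta$ thus consists of a function of $r$ and $x$, the three-body term, and the ultraviolet logarithm of the two-loop energy. By Eqs. (S2) and (S4), its expansion in $r$ is complete up to $O(r)$ once $W_3$ is known.

## II. Two-loop energy

With $\psi=(\mathbf X+i\mathbf Y)/\sqrt2$, the contact interaction density is

$$\frac{\mu}{8n}(\mathbf X^2+\mathbf Y^2)^2-\frac{c_2}{10}\big[\mathbf X^2\mathbf Y^2-(\mathbf X\cdot\mathbf Y)^2\big]+\frac{c_1}2\sum_\alpha(\mathbf X\cdot L_\alpha\mathbf Y)^2.$$

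Expand about $\mathbf X=\sqrt{2n}\,e$ and $\mathbf Y=0$. Let $(u_0,v_0)$ be the fluctuations along $e$, and $(u,v)$ those along an eigenvector of $\hat\lambda$ with eigenvalue $\lambda$. The cubic terms that couple the phonon to the spin modes are diagonal in the spin mode:

$$\mathcal H_3=\frac1{\sqrt{2n}}\big[\mu u_0(u^2+v^2)+2\lambda(u_0v^2-v_0uv)\big].$$

Put $t_p=\sqrt{1+2\lambda/\epsilon_p}$. The mode amplitudes of $u_0,v_0,u,v$ are $(s/2)^{1/2}$, $(2s)^{-1/2}$, $(t/2)^{1/2}$, and $(2t)^{-1/2}$. Second-order perturbation theory gives the sunset diagram

$$S(\lambda)=-\frac1{8n}\int_k\int_p\frac{\big[s\mu(t_pt_q-1)-2s\lambda+\lambda(t_p+t_q)\big]^2}{s\,t_pt_q\,(E_k+\epsilon_pt_p+\epsilon_qt_q)}, \tag{S5}$$

where $\mathbf k+\mathbf p+\mathbf q=0$.

We separate hard momenta, of order $\sqrt\mu$, from soft momenta, of order $\sqrt\lambda$ [17]. The potential $W_3$ is the third-order term with all momenta hard. In that region, spin tadpoles and sunsets with three spin lines are scaleless and vanish. Diagrams with only phonon lines do not depend on $\eta$. Hence only the $\lambda^3$ term of $\sum_jS(\lambda_j)$ and the three-body contact coupling contribute.

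*Integration over $\mathbf p$.* Set $\mu=1$, $\alpha=1/\epsilon_p$, $\beta=1/\epsilon_q$, and $Z=E_k+\epsilon_p+\epsilon_q$. The bracket in Eq. (S5) is

$$\lambda\big[s(\alpha+\beta)+2(1-s)\big]+\lambda^2\big[\alpha+\beta-\tfrac s2(\alpha-\beta)^2\big]+O(\lambda^3).$$

Using the symmetry between $p$ and $q$, the $\lambda^3$ term of $S$ is $-(\lambda^3/8n)\int_kJ$, with

$$\begin{aligned}J=4\int_p\bigg[&\frac{s(\alpha\beta-\alpha^3-\alpha^2\beta)+(3s-2)\alpha^2+2(1-s)\alpha}{Z}\\&-\frac{s(\alpha^2+\alpha\beta)+4(1-s)\alpha+2(1-s)^2/s}{Z^2}\bigg].\end{aligned} \tag{S6}$$

Let $m^2=E_k+k^2/4$ and $\vartheta=2\arctan(k/2m)$, so that $\cos\vartheta=1/(1+s)$. The required integrals are

$$4\pi\int_p\frac{\{1,\alpha,\alpha^2,\alpha^3\}}{Z}=\Big\{-m,\ \frac{2\vartheta}{k},\ -\frac{4m}{(E_k+\epsilon_k)^2},\ \frac{8mE_k}{(E_k+\epsilon_k)^4}\Big\},$$

together with $\int_p\alpha\beta=1/2k$ and $\int_p\alpha^2\beta=0$. Mixed terms reduce to these through $E_k\alpha\beta/Z=\alpha\beta-(\alpha+\beta)/Z$. Terms with $Z^{-2}$ follow by differentiating with respect to $E_k$ at fixed $k$. Substituting $E_k=2s/(1-s^2)$ and $k^2=4s^2/(1-s^2)$, we find

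$$J=\frac{2(1-s)}{\pi k}\Big[\frac\pi2(1+s)+(1-s)\vartheta-\frac{2(1+2s)}{(1+s)^2}\tan\frac\vartheta2\Big]. \tag{S7}$$

*Integration over $\mathbf k$.* The integral diverges logarithmically, so we split it at a large momentum $\Lambda$. The lower part is

$$\int_{k<\Lambda}J=\frac4{\pi^3}\int_0^{1-2/\Lambda^2}ds\,\Big[\frac{\pi s}{2(1-s^2)}+\frac{s\vartheta}{(1+s)^2}-\frac{2s(1+2s)\tan(\vartheta/2)}{(1-s)(1+s)^4}\Big].$$

The first term integrates to $\frac\pi4\ln(\Lambda^2/4)$. In the other two we use $\vartheta$ as the variable, with upper limit $\pi/3-1/(\sqrt3\Lambda^2)$. They become

$$\int\vartheta(\tan\vartheta-\sin\vartheta)\,d\vartheta=\frac C2+\frac\pi6-\frac{\sqrt3}2,$$

$$-2\int\frac{\cos\vartheta(1-\cos\vartheta)^2(2-\cos\vartheta)}{2\cos\vartheta-1}\,d\vartheta=\frac{25\sqrt3}{16}-\frac{17\pi}{24}-\frac{\sqrt3}8\ln(3\Lambda^2).$$

Restoring $\mu$, the contribution of $k<\Lambda$ is

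$$S_<=\frac{\mu\lambda^3}{16\pi^3n}\Big[-2\pi\ln\frac{\Lambda^2}{4\mu}+\sqrt3\ln\frac{3\Lambda^2}{\mu}-4C+\frac{13\pi}3-\frac{17\sqrt3}2\Big]. \tag{S8}$$

For $k>\Lambda$ only the term linear in $\mu$ survives as $\Lambda\to\infty$. Define $Z_0=(k^2+p^2+q^2)/2$ and $\tau[G]=\int_{k>\Lambda}\int_pG/Z_0$, keeping the dimensional regulator. Then

$$S_>=-\frac{\mu\lambda^3}{n}\Big\{2\tau[p^{-4}]+2\tau[p^{-2}q^{-2}]+4\tau[p^{-2}k^{-2}]\Big\}. \tag{S9}$$

*An independent check.* Equation (S2) predicts that $U_1$ is multiplied by $1+(\frac52\cdot\frac{64}3+\frac32\cdot\frac{64}{45})\delta=1+\frac{832}{15}\delta$. In the microscopic theory this factor must come from diagrams with one hard and one soft loop.

With $l=\lambda^{3/2}/\pi^2$, the variances of $u_0,v_0,u,v$ are $4h/3$, $-2h/3$, $-2l/3$, and $4l/3$. Expanding Eq. (S5) for soft $p$ or soft $q$ gives

$$\frac ln\int_k\bigg\{-\frac{\mu(1-s)}6+\lambda\bigg[\frac{1-s}{3s}\Big(3-4s+\frac{3(1-s^2)}{4s}\Big)-\frac{(1-s)^2}{4s}+\frac{4(1-s)^2}{15(1+s)}\bigg]\bigg\}.$$

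The contributions of each spin mode, in units of $hl/n$, are as follows.

| Diagram | Contribution |
|---|---|
| Sunset | $4\mu/9+(26/9+32/225)\lambda$ |
| Figure eight | $\mu/9+10\lambda/9$ |
| Two tadpoles joined by $u_0$ | $-5\mu/9-20\lambda/9$ |
| Change from fixed $\mu$ to fixed $n$ | $16\lambda/9$ |

The terms in $\mu$ cancel. The rest is $\frac{832}{225}\lambda hl/n$, whose sum over modes is $\frac{832}{15}\delta\,U_1$, as predicted.

## III. Three-body scattering and the gap

*Matching.* A three-body contact interaction adds $g_3n^3/6$ to $U$, where $g_3$ is its expectation value in $\xi=e\otimes e\otimes e$. We fix $g_3$ from the scattering of three atoms at zero energy.

Let $\hat g_i$ be the contact coupling matrix of the pair that excludes atom $i$. The scattered wave due to the pair interactions is $-\sum_iA_i(k_i)/Z_0$, where [18]

$$A_i(k)=\frac{\hat g_i}{1+\hat g_i\Pi(k)}\Big[(2\pi)^3\delta^3(\mathbf k)\,\xi-\sum_{j\ne i}\int_p\frac{A_j(p)}{Z_0}\Big]. \tag{S10}$$

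In three dimensions,

$$\Pi(k)=\int_p\frac1{Z_0}=-\frac{\sqrt3k}{8\pi},\qquad H(k)=\int_p\frac1{p^2Z_0}=\frac1{12k}.$$

With $\Phi_i=\hat g_i\sum_{j\ne i}\hat g_j\xi$, iteration of Eq. (S10) gives

$$\begin{aligned}A_i^{(2)}&=-\Phi_i/k^2,\\ A_i^{(3)}&=\hat g_i\Big[\Phi_i\Pi/k^2+H\sum_{j\ne i}\Phi_j\Big],\\A_i^{(4)}&=-\hat g_i\Big[\Pi A_i^{(3)}+\sum_{j\ne i}\int_pA_j^{(3)}(p)/Z_0\Big].\end{aligned} \tag{S11}$$

Introduce the overlaps

$$I_1=\langle\Phi_1|\Phi_1\rangle,\quad I_2=\langle\Phi_1|\Phi_2\rangle,\quad I_3=\langle\hat g_1^2\xi|\Phi_1\rangle,\quad I_4=\langle\hat g_1^2\xi|\Phi_2\rangle,$$

and set $\Xi=I_2/6-\sqrt3I_1/8\pi$. The hypervolumes are defined, for any symmetric spin state $\xi$, by

$$g_3+\sum_i\langle\xi|A_i^{(4)}(k_i)\rangle=\sum_Fw_FD_F+\frac{\Xi}{2\pi^2}\sum_i\ln(k_ia), \tag{S12}$$

where $w_F$ is the weight of total spin $F$ in $\xi$. For spinless atoms of zero effective range this is the definition in Eq. (3) of Ref. [10]. Nonzero effective ranges add density-independent constants at this order, which we include in $D_F$.

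Let $\ell(y)=\ln[(1+y+y^2)/(1-y+y^2)]$. For $k\ll\Lambda$,

$$\int_{p<\Lambda}\frac1{pZ_0}=\frac1{4\pi^2}\int_0^{\Lambda/k}\ell(y)\,dy=\frac1{2\pi^2}\Big[\ln\frac\Lambda k+1-\frac{\pi}{2\sqrt3}\Big].$$

Splitting the last integral of Eq. (S11) at $\Lambda$ therefore yields

$$\begin{aligned}g_3={}&\sum_Fw_FD_F+\frac{3\Xi}{2\pi^2}\Big[\ln(\Lambda a)+1-\frac\pi{2\sqrt3}\Big]+\frac{9I_3}{64\pi^2}-\frac{\sqrt3I_4}{16\pi}\\&+3I_1\tau[k^{-4}]+6I_2\tau[p^{-2}k^{-2}].\end{aligned} \tag{S13}$$

*Spin algebra.* Three spin-2 bosons in a symmetric spin state have $F=0,2,3,4,6$, each occurring once. The weights $w_F$ are invariants of degree six in $e$, so they are linear in $\sin^23\eta$. In this section a prime denotes the derivative with respect to $\sin^23\eta$.

The only spin-2 tensor cubic in $e$ is $(e\cdot e)e$, so $w_2'=0$. Since $\mathcal P_0$ acts only for $F=2$, the coupling $c_2$ drops out of all $I_m'$.

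For $F=0,3,4,6$, let $y_i$ be the product $\mathbf f\cdot\mathbf f$ for the pair that excludes atom $i$. Its eigenvalues are $-3$ and $4$, so $y_i^2=y_i+12$. Also $\sum_iy_i=3\bar y$, where

$$\bar y=\frac{F(F+1)-18}6=-3,\ -1,\ \frac13,\ 4.$$

The selection rule of Sec. I gives $\sum_Fw_F'\bar y^m=0$ for $m=0,1,2$. The singlet weight is $w_0=\frac2{35}\cos^23\eta$, where $2/35$ is the squared $3j$ symbol for three spins 2 with zero projections. These conditions give

$$(w_0',w_3',w_4',w_6')=\frac{(-22,\,77,\,-63,\,8)}{385},$$

which is the combination in Eq. (8). It follows that $\sum_Fw_F'\bar y^3=8/3$ and $\sum_Fw_F'\bar y^4=8/9$.

In each of these channels,

$$\begin{aligned}\Phi_i={}&\Big\{2c_0^2+4c_0c_1\bar y+c_1^2(3\bar y^2-\bar y-12)+\big[c_0c_1+c_1^2(3\bar y-1)\big](y_i-\bar y)\Big\}\xi,\\ \hat g_i^2={}&c_0^2+12c_1^2+(2c_0c_1+c_1^2)y_i.\end{aligned}$$

The variance of $y_i$ is $12+\bar y-\bar y^2$. The covariance of two different $y_i$ is $-1/2$ times this, because their sum is fixed. Hence

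$$\begin{aligned}I_1'&=24c_1^3(2c_0+c_1),&\quad I_2'&=24c_1^3(3c_0-c_1),\\ I_3'&=0,&\quad I_4'&=12c_1^3(2c_0+c_1).\end{aligned} \tag{S14}$$

In particular, $\Xi'=6c_0c_1^3B(r)/\pi$.

*The logarithm.* The divergences in Eq. (S13) cancel those of the two-loop energy. At fixed $r$ and $x$, the only momentum scale left in the loops is $\sqrt{4\pi na}$, which takes the place of $\Lambda$. The $\eta$-dependent logarithm in $U$ is therefore

$$\frac{3c_0c_1^3n^3}{4\pi^3}\,B(r)\ln(4\pi na^3)\,\sin^23\eta \tag{S15}$$

for arbitrary coupling ratios.

*The constant.* Equation (2) gives $\sum_j\lambda_j^3={\rm const}+12b^3\sin^23\eta$. By Eq. (S14), the $c_0c_1^3$ terms of $g_3n^3/6$ are then obtained by substituting $(I_1,I_2,I_3,I_4)=(4,6,0,2)\,\mu\lambda^3/n^4$ and summing over modes. When we add Eq. (S9), the divergent integrals combine into $2(d_1+d_2)\mu\lambda^3/n$, where

$$d_1=\tau[k^{-4}]-\tau[p^{-4}],\qquad d_2=\tau[p^{-2}k^{-2}]-\tau[p^{-2}q^{-2}].$$

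Both differences are finite, which checks Eq. (S5) against Eq. (S14).

After relabeling the momenta, the two terms of each difference have the same scale-invariant integrand. They differ only in which momentum is restricted to exceed $\Lambda$. Integration over the overall scale gives $-\ln y$, with $y=k/p$ for $d_1$ and $y=k/q$ for $d_2$.

For $d_1$ we use the analytic continuation of

$$\mathcal M(\nu)=\int_0^\infty y^{\nu-1}\ell(y)\,dy=\frac{2\pi\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)},$$

which gives

$$d_1=-\frac1{8\pi^4}\frac{d\mathcal M}{d\nu}\Big|_{\nu=2}=\frac{\pi/3-\sqrt3}{32\pi^3}.$$

For $d_2$, integration over $p$ at fixed $k$ and $q$ gives $d_2=-[G(\pi/2)-G(\pi/6)]/8\pi^4$, where

$$G(\phi)=\int_0^\infty dy\,\frac{y\ln y}{1+y^2}\ln\frac{1+y^2+2y\sin\phi}{1+y^2-2y\sin\phi}.$$

Differentiating and integrating by parts, we get $dG/d\phi=\pi\phi\cot\phi$. Hence $d_2=(C-\pi\ln2)/16\pi^3$.

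In units of $\mu\lambda^3/16\pi^3n$, and apart from the $D_F$, the sum of $g_3n^3/6$ and $S_>$ is thus

$$(2\pi-\sqrt3)\Big[\ln(\Lambda^2a^2)+2-\frac\pi{\sqrt3}\Big]-\frac{\pi^2}{\sqrt3}+\Big(\frac\pi3-\sqrt3\Big)+2(C-\pi\ln2).$$

Adding Eq. (S8) removes $\Lambda$ and leaves $(2\pi-\sqrt3)\ln(\mu a^2)+K$, with $K$ given by Eq. (7). Together with Eq. (S15), the term to be added to $U$ is

$$n^3\sin^23\eta\,\bigg\{\frac{3c_0c_1^3}{4\pi^3}\big[B(r)\ln(4\pi na^3)+K\big]+\frac{D_\eta}6\bigg\}. \tag{S16}$$

Its second derivative at $\eta=0$ is $18n^3$ times the braces. We divide by the leading curvature $16\sqrt3\,b^{5/2}\varphi(x)/\pi^2$ and use $c_0^{3/2}n^{1/2}=8\pi^2\delta$. This gives the second and third terms of Eq. (5) and completes its derivation.

## IV. Propagation velocity and decay rate of the qNG modes

Equation (S3) gives $v_{\rm qNG}^2=|c_2^*|n/5M^*$. The relative correction to the velocity in a dilute gas is $\frac12(\frac{64}3-\frac{64}{45})\delta=\frac{448}{45}\delta$, which is Eq. (10).

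For the decay we set $M^*=1$. The two qNG modes have the same rate by axial symmetry, so we consider the mode $\eta$. We describe the magnons by rotations of $e(\eta)$ about the two axes perpendicular to the UN axis. In these coordinates $U$ does not depend on the magnon fields. Rotations by $\pi$ forbid a cubic vertex joining $\eta$ to two different magnons, so the two axes can be treated separately.

For a rotation angle $\gamma$, Eq. (S3) becomes

$$\mathcal L=\frac n2\bigg[\frac{\dot\eta^2}\kappa-(\nabla\eta)^2+\frac{N\dot\gamma^2}{\kappa+bN}-N(\nabla\gamma)^2\bigg]-U(\eta),$$

where $N=4\sin^2(\eta\pm2\pi/3)\simeq3\mp2\sqrt3\,\eta$. Let $\lambda_1=\kappa+3b$. The canonically normalized fields are $\sigma=\sqrt{n/\kappa}\,\eta$ and $\chi=\sqrt{3n/\lambda_1}\,\gamma$, and the magnon velocity is $\sqrt{\lambda_1}$. The cubic vertex is

$$\mathcal L_3=\mp\sqrt{\frac\kappa{3n}}\,\sigma\Big[\frac\kappa{\lambda_1}\dot\chi^2-\lambda_1(\nabla\chi)^2\Big].$$

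For two magnons with opposite momenta and energy $\Delta/2$ each, the amplitude has modulus $|\mathcal A|=\sqrt{\kappa/3n}\,(1+\kappa/\lambda_1)\Delta^2/2$. The golden rule gives $|\mathcal A|^2/(32\pi\Delta\lambda_1^{3/2})$ for each axis.

Conservation of the spin projection excludes the other two-particle final states of gapless modes. Final states with more particles cost further powers of $\Delta$. Therefore

$$\Gamma=\frac{\kappa(\lambda_1+\kappa)^2}{192\pi n\,\lambda_1^{7/2}}\,\Delta^3. \tag{S17}$$

Substituting $\kappa=3bx$ and Eq. (3) gives Eq. (11).
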